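\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal order of enhanced near-cloaking\\ for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Kang, Lee and Lim showed that a near-cloak obtained by blowing up a coated disk of radius $\rho$ has far field $o(\rho^{2N})$, provided that the coating is S-vanishing of order $N$ at low frequencies. They left the existence of such coatings open. We determine what their scheme achieves with positive materials. At one frequency, $N$ layers with parameters bounded uniformly in $\rho$ give the order $\rho^{2N+2}$, for every $N$ and with no hypothesis. If the parameters of the layers lie in $[1/K,K]$, the best exponent is $(4e^{-\gamma}+o(1))2^{K/2}$ as $K\to\infty$, where $\gamma$ is Euler's constant. At two frequencies, or on a band, the best exponent is exactly $4$, even for anisotropic and nonradial coatings. S-vanishing structures of all orders exist at every fixed frequency, but at low frequencies they exist only for $N\le1$.
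\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications.} 35R30, 35J05, 34A55}

\noindent{\footnotesize {\bf Key words.} near-cloaking, Helmholtz equation, scattering coefficients, trace formula, harmonic coordinates}

\section{Introduction}

A cloak is a medium which surrounds a target and suppresses the wave that it scatters. Transformation optics \cite{GLU,PSS} produces perfect cloaks by expanding a point to a disk, at the price of singular materials. Expanding a disk of small radius $\rho$ instead gives a nonsingular near-cloak \cite{KOVW}. In two dimensions, with an insulated core, its far field has size $\rho^2$.

Ammari, Kang, Lee and Lim proposed to coat the small disk before expanding it, first for the conductivity equation \cite{AKLL1} and then for the Helmholtz equation \cite{AKLL2}. Let $W_n(t)$ be the scattering coefficients of a layered coating of the unit disk at frequency $t$. They call the coating \emph{S-vanishing of order $N$ at frequency $t$} if $W_n(t)=0$ for $|n|\le N$, and \emph{S-vanishing of order $N$ at low frequencies} if $W_n(t)=o(t^{2N})$ as $t\to0$ for $|n|\le N$. Their main result \cite[Theorem 4.2]{AKLL2} is that a structure of the second kind yields a cloak with far field $o(\rho^{2N})$. The existence of both kinds of structure was left open.

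The static problem is now better understood. Heumann and Vogelius \cite{HV} extended the scheme to arbitrary targets and gave evidence that its equations are solvable. Sun and Deng \cite{SD} proved that $N$ layers with any given radii can cancel the first $N$ generalized polarization tensors, with uniqueness for radii in geometric progression. Deng, Liu and Tao \cite{DLT} treated noncircular layers. Gemida and Lim \cite{GL} built isotropic laminated cloaks from such coatings, with estimates depending on the contrast of the coating. We know of no existence theorem of arbitrary order for the Helmholtz equation, and of no determination, even in the static case, of the contrast needed for order $N$. Limits on broadband cloaking were obtained in \cite{CM,CMW} from passivity and causality, which play no role here.

In this paper we remove the hypothesis from the theorem of \cite{AKLL2} and find the optimal rates. Say that a coating has contrast at most $K$ if its parameters, before the transformation, lie in $[1/K,K]$. Our main result, Theorem \ref{main}, has three parts.
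\begin{itemize}
\item[(i)] At any one frequency and for any $N$, there are $N$-layer coatings, with contrast bounded independently of $\rho$, whose cloaks have far field of exact order $\rho^{2N+2}$.
\item[(ii)] At one frequency, the best exponent for layered coatings of contrast at most $K$ is asymptotic to $4e^{-\gamma}2^{K/2}$ as $K\to\infty$.
\item[(iii)] At two or more frequencies, the best exponent is $4$ for every $K\ge5/3$. The lower bound allows anisotropic, nonradial, measurable coatings depending on $\rho$.
\end{itemize}
The coatings in (i) and (ii) are tuned to the frequency, and (iii) shows that this cannot be avoided. In particular, for positive materials the hypothesis of \cite[Theorem 4.2]{AKLL2} is never satisfied when $N\ge2$. The other existence question of \cite{AKLL2} has a positive answer at every order and frequency (Theorem \ref{anyfreq}).

Several of our tools are classical. Laminates were used for cloaking in \cite{GKLU}, and finitely many far-field data were cancelled by a fixed point argument in \cite{BCN}. For (i) and (ii) we use the correspondence between layered media and orthogonal polynomials on the circle \cite{Simon}, its continuous version due to Krein (see \cite{Denisov}), a trace formula of Szeg\H{o} type, and a variant of Lorentz's estimate for incomplete polynomials \cite{Lorentz}. Part (iii) rests on the sign of a fourth-order term, which is analogous to the sign of the Burnett coefficients of a periodic medium \cite{COV}.

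Section 2 collects formulas for the scattering coefficients. Section 3 constructs S-vanishing structures, and Section 4 finds their least contrast. Section 5 proves the lower bound at two frequencies. The cloaking theorem is deduced in Section 6, and Section 7 gives examples.

\section{Scattering coefficients}

A \emph{coating} is a pair $(\mu,\ep)$ of measurable functions on $\{x\in\RR^2:|x|>1\}$, equal to $1$ for $|x|>2$, where $\mu$ is a real symmetric matrix, $\ep$ is a real scalar, and
\[
K^{-1}\le\mu\le K,\qquad K^{-1}\le\ep\le K
\]
for some $K\ge1$. We then say that its contrast is at most $K$, and we always write
\[
\kappa=\tfrac12(K+K^{-1}).
\]
The coating is \emph{layered} if $\mu$ and $\ep$ are scalar step functions of $r=|x|$ with finitely many steps.

Let $U(x)=e^{it(x_1\cos\theta+x_2\sin\theta)}$, and let $u$ solve
\beq\label{helm}
\nabla\cdot\mu^{-1}\nabla u+t^2\ep u=0\quad(r>1),\qquad x\cdot\mu^{-1}\nabla u=0\quad(r=1),
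\eeq
with $u-U$ outgoing. Coatings which are not layered will be used only for small $t$, where this problem is well posed by Rellich's lemma, Poincar\'e's inequality and the Fredholm alternative. Write $H_n=H_n^{(1)}$ and $u-U=-\frac i4\sum_n\beta_nH_n(tr)e^{in\theta_x}$ for $r>2$. In the normalization of \cite{AKLL2}, the far-field pattern and the scattering cross section are
\[
A_\infty[\mu,\ep,t](\theta,\theta')=\sum_{n\in\ZZ}i^{-n}\beta_ne^{in\theta'},\qquad
S[\mu,\ep,t](\theta')=\int_0^{2\pi}|A_\infty(\theta,\theta')|^2d\theta .
\]
By reciprocity, $S(\theta+\pi)=2\pi\sum_n|\beta_n|^2$. For a layered coating, the scattering coefficient $W_n=W_{-n}$ is defined by requiring that $(J_n(tr)-\frac i4W_nH_n(tr))e^{in\theta_x}$, $r>2$, extend to a solution of \eqref{helm}. Then
\beq\label{AW}
A_\infty(\theta,\theta')=\sum_{n\in\ZZ}W_ne^{in(\theta'-\theta)},\qquad S=2\pi\sum_{n\in\ZZ}|W_n|^2 .
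\eeq

In the variable $s=\ln r$, the $n$-th mode and its flux $y=r\mu^{-1}\p_ru$ satisfy
\beq\label{ode}
u'=ay,\qquad y'=(n^2b-t^2\ep e^{2s})u,\qquad (u,y)(0)=(1,0),
\eeq
with $a=\mu$ and $b=1/\mu$. Matching at $s=\ln2$ gives
\beq\label{Wn}
W_n=-4i\,\frac{yJ_n(2t)-2tJ_n'(2t)u}{yH_n(2t)-2tH_n'(2t)u}.
\eeq
The denominator is nonzero, since $(u,y)$ is real and nonzero.

To describe the limit $t\to0$, call any pair $a,b\ge0$ in $L^\infty(0,T)$ a \emph{profile}. For $z\in\mathbb C$ consider
\beq\label{static}
u'=zav,\qquad v'=zbu .
\eeq
Let $P(z)$ and $Q(z)$ be the values of $u(T)+v(T)$ for the initial data $(1,0)$ and $(0,1)$, respectively. They are entire, real on the real axis, and unchanged by a reparametrization of the interval. For the first solution $u$ is even and $v$ is odd in $z$, so that $u(T)-v(T)=P(-z)$. For the second the parities are reversed. Since the Wronskian is $1$,
\beq\label{PQ}
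\begin{gathered}
P(z)Q(-z)+P(-z)Q(z)=2,\\
P(0)=Q(0)=1,\qquad P'(0)=\int b,\qquad Q'(0)=\int a .
\end{gathered}
\eeq
Also $(\re u\bar v)'=(a|v|^2+b|u|^2)\re z$, so $P$ has no zero with $\re z\ge0$. The profile of a layered coating is $(\mu,1/\mu)$ on $(0,\ln2)$.

By Nicholson's formula \cite[\S13.73]{Watson}, $|H_n(x)|$ increases with $n\ge0$. The identity $xH_n'=-nH_n+xH_{n-1}$ therefore gives, for $n\ge1$,
\beq\label{hankel}
\Big|\frac{xH_n'(x)}{H_n(x)}+n\Big|\le x,\qquad
e^{-x}\le\frac{x^n|H_n(x)|}{x_0^n|H_n(x_0)|}\le e^{x}\quad(0<x_0\le x).
\eeq

\begin{lemma}\label{small}
There are $C$ and $t_0$, depending only on $K$, such that every layered coating of contrast at most $K$ satisfies $|W_n|\le Ct^{2n}/n!$ for $n\ge1$ and $t\le t_0$. For fixed $n\ge1$, uniformly over these coatings,
\beq\label{Wasym}
W_n=-\frac{4\pi t^{2n}}{n!\,(n-1)!}\Big(\frac{P(-n)}{P(n)}+o(1)\Big)\qquad\text{as }t\to0 .
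\eeq
\end{lemma}

\begin{proof}
If $2tK\le1$, the coefficients in \eqref{ode} are nonnegative, so $u\ge1$ and $\Lambda:=(y/u)(\ln2)\ge0$. Using \eqref{hankel}, $xJ_n'=nJ_n-xJ_{n+1}$, and $0<J_{n+1}<J_n$ on $(0,1]$, we get
\[
W_n=-4i\,\frac{J_n(2t)}{H_n(2t)}\,\frac{\Lambda-n+O(t)}{\Lambda+n+O(t)}
\]
uniformly in $n$. Now $|J_n(2t)|\le t^n/n!$, and as $t\to0$ we have $J_n(2t)\sim t^n/n!$ and $H_n(2t)\sim-i(n-1)!/(\pi t^n)$. By \eqref{hankel}, $|H_n(2t)|\ge e^{-2t}(n-1)!/(\pi t^n)$, which proves the bound. For fixed $n$ we have $\Lambda=nv/u+O(t^2)$, where $(u,v)$ is the first solution of \eqref{static} at $z=n$. This gives \eqref{Wasym}.
\end{proof}

We shall use two standard facts.
\begin{itemize}
\item[(C)] The solutions of \eqref{ode} and \eqref{static} converge uniformly, and locally uniformly in $z$, when the coefficients converge weak-$*$ in $L^\infty$. This follows from Gronwall's inequality, the Arzel\`a--Ascoli theorem and uniqueness.
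\item[(B)] Suppose that a $C^1$ map between spaces of equal finite dimension has a zero at which its derivative is invertible. On any small closed ball about this zero, every continuous map which is uniformly close enough to it has a zero. This follows from Brouwer's theorem.
\end{itemize}
For small $t$, the condition $W_n=0$ is equivalent to $D_n=0$, where
\[
D_n:=y(\ln2)-\frac{2tJ_n'(2t)}{J_n(2t)}\,u(\ln2).
\]
Suppose that $\ep$ is constant in $1<r<2$. Let $t\to0$ while $\ep$ converges and $(a,b)$ converges weak-$*$. For $n=0$ we have $y=-t^2\int\ep e^{2s}u\,ds$ and $2tJ_0'(2t)/J_0(2t)=-2t^2+O(t^4)$. Hence (C) gives, in terms of the limiting data,
\beq\label{Dlim}
t^{-2}D_0\to2-\tfrac32\ep,\qquad D_n\to-nP(-n)\quad(n\ge1).
\eeq

\section{S-vanishing structures}

We first answer the existence question at a fixed frequency, which need not be small.

\begin{theorem}\label{anyfreq}
For every $N\ge0$ and all $0<\omega_1<\dots<\omega_m$, there is a layered coating which is S-vanishing of order $N$ at each of the frequencies $\omega_1,\dots,\omega_m$.
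\end{theorem}

\begin{proof}
The functions $J_n(\omega_lr)^2$, $0\le n\le N$, $1\le l\le m$, are linearly independent. Indeed, by \cite[\S5.4]{Watson},
\[
J_n(x)^2=\sum_{j\ge0}(-1)^{j+n}R_n(j)\frac{(2j)!}{j!^4}\Big(\frac x2\Big)^{2j},\qquad
R_n(j)=\frac{j(j-1)\cdots(j-n+1)}{(j+1)\cdots(j+n)} .
\]
A linear relation with coefficients $c_{nl}$ gives $\sum_l\omega_l^{2j}\sum_n(-1)^nc_{nl}R_n(j)=0$ for all $j$. Letting $j\to\infty$, we see that each inner sum, a rational function of $j$, is zero. Taking $j=0,1,\dots,N$ in turn gives $c_{nl}=0$.

By analyticity, these functions are independent on $(3/2,2)$. We can thus choose $m(N+1)$ short disjoint intervals $\Sigma_j\subset(3/2,2)$ for which the square matrix
\beq\label{matrix}
\Big(-\omega_l^2\int_{\Sigma_j}J_n(\omega_lr)^2\,r\,dr\Big)_{(n,l),\,j}
\eeq
is invertible. On $3/2<r<2$ take $\mu=1$ and $\ep=1+\sum_j\xi_j\chi(\Sigma_j)$. For each $(n,l)$, solve the radial equation at frequency $\omega_l$, starting at $r=3/2$ from the Cauchy data of $J_n(\omega_lr)$. The numerators in \eqref{Wn} are real and vanish at $\xi=0$. By Green's identity their derivative in $\xi$ there is \eqref{matrix}. By the implicit function theorem, they can all be made zero with a small $\xi$ whenever the Cauchy data are close enough to those of $J_n(\omega_lr)$, up to nonzero factors.

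It remains to produce such data. Let $\delta=(3/2)^{1-\kappa}$. The solution
\[
J_n(\omega_l\tilde r)-\frac{J_n'(\omega_l\delta)}{Y_n'(\omega_l\delta)}\,Y_n(\omega_l\tilde r)
\]
of Bessel's equation has zero derivative at $\tilde r=\delta$. For large $K$, its Cauchy data at $\tilde r=3/2$ are as close as we wish to those of $J_n(\omega_l\tilde r)$. The substitution $\tilde r=\delta e^{\kappa s}$, $0<s<\ln(3/2)$, turns it into a multiple of the solution of \eqref{ode} with $a=b=\kappa$ and $\ep e^{2s}=\kappa\tilde r^2$. These coefficients are weak-$*$ limits of layered ones, in which $\mu$ alternates between $K$ and $1/K$ on equal short intervals. By (C), a sufficiently fine layering has the required data.
\end{proof}

For cloaking we need structures whose contrast stays bounded as $t\to0$. Consider a profile which equals $(Z_k,1/Z_k)$ on $((k-1)h,kh)$ for $k=1,\dots,L$, where $Z_k>0$. Put
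\[
Z_{L+1}=1,\qquad \eta_k=\frac{Z_k-Z_{k+1}}{Z_k+Z_{k+1}},\qquad w=e^{-2hz}.
\]
Across the $k$-th interval the quantities $f_\pm=u\pm Z_kv$ are multiplied by $e^{\pm hz}$. When $Z_k$ is replaced by $Z_{k+1}$, they become $(f_\pm+\eta_kf_\mp)/(1+\eta_k)$. Therefore
\beq\label{PPhi}
P(z)=e^{Lhz}\frac{\Phi_L^*(w)}{\Phi_L^*(1)},\qquad P(-z)=e^{Lhz}\frac{\Phi_L(w)}{\Phi_L^*(1)},
\eeq
where $\Phi_0=1$, $\Phi_k=w\Phi_{k-1}+\eta_k\Phi_{k-1}^*$ and $\Phi_k^*(w)=w^k\Phi_k(1/w)$.

This is Szeg\H{o}'s recursion, and we recall two of its properties \cite[\S1.7]{Simon}. First, $\eta\mapsto\Phi_L$ is a bijection from $(-1,1)^L$ onto the set of real monic polynomials of degree $L$ with all zeros in $|w|<1$. It is a diffeomorphism, since its inverse is computed from
\beq\label{inverse}
\eta_k=\Phi_k(0),\qquad (1-\eta_k^2)\,w\,\Phi_{k-1}=\Phi_k-\eta_k\Phi_k^* .
\eeq
Second,
\beq\label{BS}
\frac1{2\pi}\int_0^{2\pi}|\Phi_L^*(e^{i\theta})|^{-2}d\theta=\prod_{k=1}^L(1-\eta_k^2)^{-1}.
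\eeq

\begin{theorem}\label{Nlayers}
Let $N\ge1$ and $q=4^{-1/N}$. For all small $t$ there is a coating with $N$ layers, bounded by the circles $r=2^{k/N}$, $0\le k\le N$, and with a common permittivity, which is S-vanishing of order $N$ at frequency $t$. As $t\to0$, the permittivity tends to $4/3$, and the permeabilities tend to the positive numbers $Z_k$ determined by
\beq\label{qpoly}
\Phi_N(w)=\prod_{n=1}^N(w-q^n).
\eeq
\end{theorem}

\begin{proof}
Take $L=N$ and $h=N^{-1}\ln2$, so that $P(-n)=2^n\Phi_N(q^n)/\Phi_N^*(1)$. Evaluation at $q,\dots,q^N$ is an affine isomorphism from the monic polynomials of degree $N$ to $\RR^N$. So the limit in \eqref{Dlim} for $0\le n\le N$, as a function of $(\ep,\eta)$, vanishes at the point given by $\ep=4/3$ and \eqref{qpoly}, and its derivative there is invertible. The convergence in \eqref{Dlim} is locally uniform in $(\ep,\eta)$. Apply (B) on balls shrinking to this point.
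\end{proof}

The limit at $t=0$ is the static structure with proportional radii studied in \cite{SD}.

\section{S-vanishing structures of least contrast}

Define the \emph{cost} of a profile to be $I=\int(a+b)$. A layered coating of contrast at most $K$ has $I\le2\kappa\ln2$. We shall find the least cost of a profile satisfying
\beq\label{zeros}
P(-1)=\dots=P(-N)=0,
\eeq
up to $o(1)$ as $N\to\infty$, and then realize a nearly optimal profile with two permeabilities. Put
\[
\varphi(x)=\ln x+\frac1x-1\ge0,\qquad
\Jcal(g)=\frac1\pi\int_\RR\varphi\Big(\Big|\frac{g(i\xi)}{g(0)}\Big|^2\Big)\frac{d\xi}{\xi^2}.
\]

\begin{lemma}\label{trace}
Suppose that, in $\re z\ge0$, the function $Q/P$ is bounded and $\ln P(z)-\tau z=O(\ln(2+|z|))$ for some real $\tau$. Then $I=2\tau+\Jcal(P)$.
\end{lemma}

\begin{proof}
The function $\Gamma=Q/P-1+2\ln P-2\tau z$ is holomorphic near the closed half-plane. By \eqref{PQ}, $\Gamma(0)=0$, $\Gamma'(0)=I-2\tau$ and $\re\Gamma(i\xi)=\varphi(|P(i\xi)|^2)$. Integrate $\Gamma(z)/z^2$ around a half-annulus whose radii tend to $0$ and $\infty$. This gives $\pi\Gamma'(0)=\int_\RR\xi^{-2}\re\Gamma(i\xi)\,d\xi$.
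\end{proof}

Let $P_N(z)=\prod_{n=1}^N(1+z/n)$ and $k_N(\xi)=1-|P_N(i\xi)|^{-2}$. As $N\to\infty$, $k_N(\xi)$ increases to
\[
1-\frac{\pi\xi}{\sinh\pi\xi}=2\xi^2\sum_{n\ge1}\frac{(-1)^{n-1}}{\xi^2+n^2},
\]
so $\pi^{-1}\int_\RR k_N\xi^{-2}d\xi$ increases to $2\ln2$. Also $\pi^{-1}\int_\RR\xi^{-2}\ln(1+\xi^2/n^2)\,d\xi=2/n$, and $\sum_{n\le N}1/n-\ln N$ decreases to $\gamma$. Consequently
\beq\label{JPN}
\Jcal(P_N)-2\ln N\quad\text{decreases to}\quad2\gamma-2\ln2 .
\eeq

\begin{prop}\label{lower}
Every profile satisfying \eqref{zeros} has $I\ge\Jcal(P_N)$.
\end{prop}

\begin{proof}
Consider first any piecewise constant profile with $ab=0$ and $b\not\equiv0$. Its transfer matrix is a product of triangular matrices which are affine in $z$, so $P(z)=\prod_j(1+z/z_j)$ is a polynomial. Deleting the initial interval on which $b=0$ leaves $P$ unchanged and does not increase $I$. After this deletion $\deg Q<\deg P$, and Lemma \ref{trace} applies with $\tau=0$. Thus $I\ge\Jcal(P)$.

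Since $\varphi(x)$ is convex in $\ln x$, we have $\varphi(x)\ge\varphi(x_0)+(1-1/x_0)\ln(x/x_0)$. With $x=|P(i\xi)|^2$ and $x_0=|P_N(i\xi)|^2$, this gives
\beq\label{convex}
I\ge\Jcal(P_N)+\sum_jV(z_j)-\sum_{n=1}^NV(n),\qquad
V(\zeta)=\frac1\pi\int_\RR k_N(\xi)\ln\Big|1+\frac{\xi^2}{\zeta^2}\Big|\frac{d\xi}{\xi^2}.
\eeq
We claim that $V\ge0$. The logarithm is at least $\ell(\xi)=\ln\big|1-\xi^2/|\zeta|^2\big|$. This function is negative for $0<\xi<\xi_0:=\sqrt2|\zeta|$, positive for $\xi>\xi_0$, and satisfies $\int_0^\infty\ell\,\xi^{-2}d\xi=0$. As $k_N$ increases on $(0,\infty)$,
\[
V(\zeta)\ge\frac2\pi\int_0^\infty\big(k_N(\xi)-k_N(\xi_0)\big)\ell(\xi)\frac{d\xi}{\xi^2}\ge0 .
\]

A profile satisfying \eqref{zeros} is a weak-$*$ limit of profiles of the above type: divide the interval into short cells, and concentrate $a$ on one half of each cell and $b$ on the other. By (C) and Hurwitz's theorem, $N$ of the numbers $z_j$ tend to $1,\dots,N$. Discard the other terms $V(z_j)$ in \eqref{convex} and pass to the limit, using the continuity of $V$ near the positive axis.
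\end{proof}

For the opposite inequality we construct $P$ first and recover the profile from it. The advantage is that \eqref{zeros} is linear in $P$. Let $\mathcal G_T$ be the set of functions
\beq\label{gform}
g(z)=1+\int_0^Tf(s)e^{-2zs}ds,\qquad f\in L^\infty(0,T)\text{ real}.
\eeq
They tend to $1$ at infinity in $\re z\ge0$, and $\mathcal G_{T_1}\mathcal G_{T_2}\subset\mathcal G_{T_1+T_2}$. The next lemma is a case of Krein's inverse theory. We give a proof because we need a bound which does not depend on $T$.

\begin{lemma}\label{realize}
Let $g\in\mathcal G_T$ satisfy $|g|\ge c>0$ in $\re z\ge0$. There is a profile $(Z,1/Z)$ on $(0,T)$ with
\[
P(z)=e^{Tz}\frac{g(z)}{g(0)},\qquad I=2T+\Jcal(g),\qquad
\|\ln Z\|_\infty^2\le\frac4c\,\|f\|_2\,\Jcal(g)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h=T/L$, $f_k=\int_{(k-1)h}^{kh}f$ and $\Phi_L^*(w)=1+\sum_{k=1}^Lf_kw^k$. As $L\to\infty$,
\[
\sup\big\{|\Phi_L^*(e^{-2hz})-g(z)|:\ \re z\ge0,\ |\im z|\le\pi/2h\big\}\to0 .
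\]
Indeed, the difference is linear in $f$ and at most $2\|f\|_1$, so it suffices to consider the characteristic function of an interval $(0,s_0)$. In that case, summing a geometric series shows that the difference is $O(h)$, because $(e^\zeta-1)^{-1}-\zeta^{-1}$ is bounded for $\re\zeta\ge0$, $|\im\zeta|\le\pi$.

Hence $|\Phi_L^*|\ge c-o(1)$ on the closed unit disk, and $\Phi_L^*$ comes from a step profile $(Z_k,1/Z_k)$ as in Section 3. The mean of $1/\Phi_L^*$ on the circle is $1$, so \eqref{BS} gives
\[
\sum_k\eta_k^2\le\frac1{2\pi}\int_0^{2\pi}\Big|\frac1{\Phi_L^*}-1\Big|^2d\theta
\le\frac{\sum_kf_k^2}{(c-o(1))^2}\le\frac{h\|f\|_2^2}{(c-o(1))^2}.
\]
Since $\ln Z_k-\ln Z_{k+1}=2\artanh\eta_k$, the piecewise linear functions with values $\ln Z_k$ at $(k-1)h$, $1\le k\le L+1$, are bounded in $H^1(0,T)$. Along a subsequence the step profiles therefore converge uniformly to a profile $(Z,1/Z)$ with
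\[
Z(T)=1,\qquad\|(\ln Z)'\|_2\le2\|f\|_2/c .
\]
The formula for $P$ follows from \eqref{PPhi} and (C).

For $\re z\ge0$, the logarithmic derivative of $|u|^2/Z+Z|v|^2$ along \eqref{static} is at most $2\re z+|(\ln Z)'|$. Thus $Qe^{-Tz}$ and $Q/P$ are bounded in the half-plane, and so is $\ln(g/g(0))$. Lemma \ref{trace} gives $I=2T+\Jcal(g)$. Finally,
\[
\|\ln Z\|_2^2\le\int_0^T(Z+1/Z-2)=\Jcal(g),\qquad
\|\ln Z\|_\infty^2\le2\|\ln Z\|_2\|(\ln Z)'\|_2 .\qedhere
\]
\end{proof}

The high modes can be cancelled by a function $g$ which is very close to $1$.

\begin{lemma}\label{moments}
For $\delta>0$ there are $C,c>0$ with the following property. If $M\ge1$ and $N\ge2M$ are integers and $T=\ln(N/M)+\delta$, then there is $g\in\mathcal G_T$ with $g(-n)=0$ for $M\le n\le N$ and $|f(s)|\le Ce^{-cM}e^{-2s}$.
\end{lemma}

\begin{proof}
Let $m=M/N\le1/2$, and let $p$ be a real linear combination of $w^M,\dots,w^N$. Put
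\[
w(\zeta)=\frac{m^2(1-\zeta^2)}{1-m^2\zeta^2},\qquad
\Psi(\zeta)=p(w(\zeta))\Big(\frac{1-m\zeta}{1+m\zeta}\Big)^N\Big(\frac{1+\zeta}{1-\zeta}\Big)^M\frac{\zeta}{(1+\zeta)^2}.
\]
The singularities at $\zeta=1$ and $\zeta=1/m$ are removable, so $\Psi$ is bounded and holomorphic in $\re\zeta>0$. Let $w_*=e^{-2T}=m^2e^{-2\delta}$. Then $w_*=w(\zeta_*)$, where $\zeta_*>0$ and
\[
\zeta_*^2=\frac{1-e^{-2\delta}}{1-w_*}\in[1-e^{-2\delta},1).
\]
The Taylor series of $\artanh$ gives
\[
2N\artanh(m\zeta_*)-2M\artanh\zeta_*\le-\tfrac23M(1-m^2)\zeta_*^3\le-cM .
\]
On the imaginary axis $|\Psi(i\tau)|=|p(w)|\,|\tau|/(1+\tau^2)$ and $m^2/w=m^2+(1-m^2)/(1+\tau^2)$. Poisson's formula for $\Psi(\zeta_*)$ now yields
\begin{align*}
|p(w_*)|&\le Ce^{-cM}\int_0^\infty|p(w(i\tau))|\frac{\tau\,d\tau}{(1+\tau^2)^2}
\le Ce^{-cM}\int_{m^2}^1|p(w)|\frac{m^2dw}{w^2}\\
&\le Ce^{-cM}\int_0^T|p(w_*e^{2s})|\,e^{-2s}ds .
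\end{align*}
By the Hahn--Banach theorem in $L^1((0,T),e^{-2s}ds)$, there is a real $f$ with the stated bound such that $\int_0^Tf(s)p(w_*e^{2s})\,ds=-p(w_*)$ for all such $p$. Take $p=(w/w_*)^n$.
\end{proof}

\begin{prop}\label{upper}
For $\delta>0$ there is $C_\delta$ such that, for all large $N$, some profile $(Z,1/Z)$ satisfies \eqref{zeros}, $C_\delta^{-1}\le Z\le C_\delta$, and
\[
I\le2\ln N+2\gamma-2\ln2+6\delta .
\]
\end{prop}

\begin{proof}
Let $\Theta(z)=2\int_0^1(1-s)e^{-2zs}ds$. Then $\Theta(0)=1$ and $z\Theta(z)=1-\int_0^1e^{-2zs}ds$, so $\Theta$ has no zero in $\re z\ge0$. The function $|\Theta(i\xi)|^2$ is smooth, even and asymptotic to $\xi^{-2}$ at infinity. Hence, for an absolute constant $C_0$,
\[
(1+C_0\xi^2)^{-1}\le|\Theta(i\xi)|^2\le1 .
\]
Given $M$, put $h=\min(\delta,C_0^{-1/2})/M$ and
\[
g_1(z)=\prod_{n=1}^M\big[h(z+n)\Theta(hz)\big].
\]
Each factor lies in $\mathcal G_h$, so $g_1\in\mathcal G_\delta$. It vanishes at $-1,\dots,-M$ and is bounded away from zero in $\re z\ge0$. By the choice of $h$,
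\[
1\le x_1:=|g_1(i\xi)/g_1(0)|^2\le|P_M(i\xi)|^2 .
\]

Let $g_2$ be given by Lemma \ref{moments}, and put $x_2=|g_2(i\xi)/g_2(0)|^2$. The function $g_2-1$ and its first two derivatives are $O(e^{-cM})$ in $\re z\ge0$, and $x_2$ is even in $\xi$. For large $M$, uniformly in $N\ge2M$, we thus have $|g_2|\ge1/2$ in the half-plane, $x_2\ge1/2$, and
\[
|\ln x_2|\le Ce^{-cM}\min(1,\xi^2).
\]
Since $|x\varphi'(x)|\le1$ for $x\ge1/2$ and $\varphi$ increases on $[1,\infty)$, we get $\varphi(x_1x_2)\le\varphi(|P_M(i\xi)|^2)+|\ln x_2|$. By \eqref{JPN} we can fix $M$, depending only on $\delta$, so that $g=g_1g_2$ satisfies
\[
\Jcal(g)\le\Jcal(P_M)+Ce^{-cM}\le2\ln M+2\gamma-2\ln2+2\delta .
\]
Now $g\in\mathcal G_T$ with $T=\ln(N/M)+2\delta$, and $g$ vanishes at $-1,\dots,-N$. If $f_1,f_2$ are the densities of $g_1,g_2$ in \eqref{gform}, that of $g$ is $f=f_1+f_2+f_1*f_2$. So $\|f\|_2$, $\sup_{\re z\ge0}1/|g|$ and $\Jcal(g)$ are bounded independently of $N$. Lemma \ref{realize} completes the proof.
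\end{proof}

\begin{theorem}\label{contrast}
Let $N_K=2e^{-\gamma}2^\kappa$.
\begin{itemize}
\item[(a)] If $N>N_K$, there are $c,t_0>0$ such that $\max_{1\le n\le N}|W_n|\ge ct^{2N}$ for all $t\le t_0$ and all layered coatings of contrast at most $K$.
\item[(b)] Let $0<\lambda<1$, let $K$ be large enough in terms of $\lambda$, and let $N=\lfloor\lambda N_K\rfloor$. For all small $t$ there is a layered coating which is S-vanishing of order $N$ at frequency $t$, such that in $1<r<2$ the permeability takes only the values $K$ and $1/K$ and the permittivity is a constant in $[1,2]$. The number of layers is bounded independently of $t$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) fails, \eqref{Wasym} gives a sequence of coatings with $P(-n)\to0$ for $1\le n\le N$. By (C), a weak-$*$ limit of their profiles satisfies \eqref{zeros} and $I\le2\kappa\ln2$. Proposition \ref{lower} and \eqref{JPN} then give $\kappa\ln2\ge\ln N+\gamma-\ln2$, that is, $N\le N_K$.

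For (b), choose $\delta$ with $3\delta<\ln(1/\lambda)$ and take $K\ge\max(2,C_\delta)$ large. The profile of Proposition \ref{upper} has $I<2\kappa\ln2$. Reparametrize it so that $a+b=2\kappa$. It then occupies an interval $(0,s_1)$ with $s_1<\ln2$, and $a,b\in[1/K,K]$ because $a/b=Z^2$.

Divide $(s_1,\ln2)$ into $N$ equal intervals $\Sigma_j$, and extend the profile by $(a,b)=(\kappa-\xi_j,\kappa+\xi_j)$ on $\Sigma_j$, with $\xi\in\RR^N$ small. On $\Sigma_j$, at $z=n$,
\[
(u-v)'=-n\kappa(u-v)-n\xi_j(u+v).
\]
Thus the extended profile satisfies \eqref{zeros} at $\xi=0$, and there
\[
\frac{\p P(-n)}{\p\xi_j}=-nP(n)\int_{\Sigma_j}e^{2n\kappa(s-\ln2)}ds .
\]
After scaling its rows this is a Vandermonde matrix with distinct nodes, so it is invertible.

Next divide $(0,\ln2)$ into $L$ equal cells. In each cell put $\mu=K$ on an initial part and $\mu=1/K$ on the rest, so that $\mu$ and $a$ have the same mean. Then $1/\mu=2\kappa-\mu$ and $b$ also have the same mean. Give this coating a constant permittivity $\ep$. The vector $(t^{-2}D_0,D_1,\dots,D_N)$ is continuous in $(\ep,\xi)$. By \eqref{Dlim} and compactness, as $L\to\infty$ and $t\to0$ it converges, uniformly near $(4/3,0)$, to
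\[
\big(2-\tfrac32\ep,\,-P(-1),\,\dots,\,-NP(-N)\big).
\]
By (B) it has a zero near $(4/3,0)$ for one large $L$ and all small $t$.
\end{proof}

Equivalently, the infimum of the contrasts which permit order $N$ at each sufficiently small frequency is
\[
2\log_2N+\frac{2\gamma}{\ln2}-2+o(1)\qquad\text{as }N\to\infty .
\]

\section{Scattering at two frequencies}

In this section the coating need not be layered, radial or isotropic.

\begin{theorem}\label{two}
Let $K\ge1$ and $0<\omega_1<\omega_2$. There are $c,\rho_0>0$ such that every coating of contrast at most $K$ satisfies
\[
\max_{j=1,2}\ \max_{\theta'}\ S[\mu,\ep,\rho\omega_j](\theta')\ge c\rho^8\qquad\text{for }\rho\le\rho_0 .
\]
\end{theorem}

We shrink the coating by the factor $\rho$ and work in $\Omega=\{\rho<|x|<R\}$, where $R\ge3\rho$. Write $\sigma(x)=\mu(x/\rho)^{-1}$, and write $\ep$ again for $\ep(x/\rho)$. Let $\Vcal$ be the space of $\psi\in H^1(\Omega)$ vanishing on $|x|=R$, with norm $\|\psi\|_\sigma^2=\int_\Omega\sigma\nabla\psi\cdot\nabla\bar\psi$.

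The harmonic coordinates $X=(X_1,X_2)$ are defined by $X_j-x_j\in\Vcal$ and $\int_\Omega\sigma\nabla X_j\cdot\nabla\psi=0$ for all $\psi\in\Vcal$. Put $X_\theta=X_1\cos\theta+X_2\sin\theta$, so that $|X_\theta|\le R$ by the maximum principle. For $\psi\in\Vcal$,
\beq\label{hardy}
\int_\Omega\ep|\psi|^2\le K^2R^2\|\psi\|_\sigma^2,\qquad
\int_\Omega|\psi|^2\,\sigma\nabla X_\theta\cdot\nabla X_\theta\le4R^2\|\psi\|_\sigma^2 .
\eeq
The first inequality follows from $\|\psi\|_2\le R\|\p_r\psi\|_2$, which is an integration by parts in $r$. The second follows for smooth $\psi$ by testing the equation for $X_\theta$ with $X_\theta|\psi|^2$, and in general by density. We may therefore define
\[
E_\theta=\sigma\nabla X_\theta\cdot\nabla X_\theta-\ep,\qquad
m_\theta=\sup_{0\ne\psi\in\Vcal}\frac{|\int_\Omega E_\theta\psi|^2}{\|\psi\|_\sigma^2}.
\]
In free space $E_\theta$ would vanish. The insulated core prevents this, uniformly over all coatings.

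\begin{lemma}\label{defect}
There is $c>0$, depending only on $K$, such that $m_0+m_{\pi/4}+m_{\pi/2}\ge c\rho^4$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$ and $R\ge3$. Let $\mathcal A=\{1<|x|<2\}$. We begin with three observations.

First, for $\psi\in\Vcal$,
\[
\int_\Omega\sigma\nabla(X_j-x_j)\cdot\nabla\psi=\int_{\mathcal A}(1-\sigma)\nabla x_j\cdot\nabla\psi+\int_{|x|=1}x_j\psi .
\]
Since $x_j$ has mean zero on the circle, the right side is bounded by $C\|\nabla\psi\|_{L^2(\mathcal A)}$. Taking $\psi=X_j-x_j$ gives $\|DX\|_{L^2(\mathcal A)}\le C(K)$.

Second, $\det DX\ge0$ almost everywhere. We use the theorem of Alessandrini and Nesi \cite{AN}: for a bounded, uniformly elliptic, symmetric conductivity in a disk, a pair of solutions whose boundary values form a homeomorphism onto a convex curve is a homeomorphism of the disk. Fill the core with a constant conductivity $\tau>0$. The harmonic coordinates of the filled disk then form a sense-preserving homeomorphism, so their Jacobian is nonnegative. They converge to $X$ weakly in $H^1(\Omega)$ as $\tau\to0$, and Jacobians converge in distributions under weak $H^1$ convergence.

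Third, $\sigma\nabla X_j$, extended by zero to the core, is divergence free. It therefore equals $(\p_2Y_j,-\p_1Y_j)$ for some $Y_j\in H^1(\{|x|<2\})$ which vanishes on the core. In $\mathcal A$,
\[
G_{ij}:=\sigma\nabla X_i\cdot\nabla X_j=\det(\nabla X_i,\nabla Y_j),\qquad
|DX|^2+|DY|^2\le2\kappa(G_{11}+G_{22}).
\]
Here $|\cdot|$ is the Hilbert--Schmidt norm, and we used $1+\sigma^2\le2\kappa\sigma$.

Suppose now that $m_0+m_{\pi/4}+m_{\pi/2}\to0$ along a sequence of coatings and radii. Then $G_{ij}-\ep\delta_{ij}\to0$ in distributions on $\mathcal A$. After subtracting constants from $X$ and passing to a subsequence, $X$ and $Y$ converge weakly in $H^1$ and $\ep$ converges weak-$*$. Denote the limits by the same letters. Weak continuity of Jacobians and weak lower semicontinuity give, almost everywhere in $\mathcal A$,
\[
\det(\nabla X_i,\nabla Y_j)=\ep\delta_{ij},\qquad|DX|^2+|DY|^2\le4\kappa\ep,\qquad\det DX\ge0,\qquad\ep\ge1/K .
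\]
Taking the determinant of the first relation yields $\det DX\det DY=\ep^2$. Since $0\le\det DX\le2\kappa\ep$, we obtain
\[
\det DY\ge\frac{\ep}{2\kappa}\ge\frac{|DY|^2}{8\kappa^2}\quad\text{in }\mathcal A .
\]
On the core $Y=0$. Thus $Y$ is a nonconstant quasiregular map of $\{|x|<2\}$. Such maps are open \cite[\S5.5]{AIM}, which is incompatible with $Y=0$ on the core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $R$ so small that $\delta=4\omega_2R+(4+K^2)\omega_2^2R^2$ satisfies
\beq\label{Rchoice}
\delta<1,\qquad\frac{\omega_2^2}{1+\delta}>\frac{\omega_1^2}{1-\delta}.
\eeq
Constants below depend only on $K,\omega_1,\omega_2$. Fix $\theta$ and $\omega\in\{\omega_1,\omega_2\}$, and put
\[
B(f,g)=\int_\Omega\big(\sigma\nabla f\cdot\nabla\bar g-\omega^2\ep f\bar g\big).
\]
By \eqref{hardy}, $B$ is coercive on $\Vcal$. So the Helmholtz problem in $\Omega$, with the Neumann condition on $|x|=\rho$ and Dirichlet data on $|x|=R$, has a unique solution. Its $H^1$ norm is at most $C$ times the $H^{1/2}$ norm of the data, which we denote by $\|\cdot\|_{1/2}$. Let $U$ be the plane wave of frequency $\omega$ and direction $\theta$, and let $u_0$ be the solution with data $U$. We evaluate $B(u_0,u_0)$ in two ways.

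The function $\tilde U=e^{i\omega X_\theta}$ equals $U$ on $|x|=R$. By \eqref{hardy}, multiplication by $\tilde U$ maps $\Vcal$ onto itself. For $\psi\in\Vcal$, the equation for $X_\theta$ gives
\begin{gather*}
B(\tilde U,\tilde U)=\omega^2\int_\Omega E_\theta,\qquad
B(\tilde U,\tilde U\psi)=\omega^2\int_\Omega E_\theta\bar\psi,\\
B(\tilde U\psi,\tilde U\psi)=\|\psi\|_\sigma^2+2\re\int_\Omega i\omega\psi\,\sigma\nabla X_\theta\cdot\nabla\bar\psi+\omega^2\int_\Omega E_\theta|\psi|^2 .
\end{gather*}
By \eqref{hardy}, the last expression lies between $(1-\delta)\|\psi\|_\sigma^2$ and $(1+\delta)\|\psi\|_\sigma^2$. Since $\tilde U-u_0$ is the $B$-orthogonal projection of $\tilde U$ on $\Vcal$,
\beq\label{energy}
B(u_0,u_0)=B(\tilde U,\tilde U)-\sup_{0\ne\psi\in\Vcal}\frac{|B(\tilde U,\tilde U\psi)|^2}{B(\tilde U\psi,\tilde U\psi)}
=\omega^2\int_\Omega E_\theta-\lambda\omega^4m_\theta
\eeq
for some $\lambda$ between $(1+\delta)^{-1}$ and $(1-\delta)^{-1}$.

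On the other hand, let $u=U+u^s$ be the scattering solution for the shrunken coating. Its far-field pattern is $A_\infty[\mu,\ep,\rho\omega](\theta,\cdot)$. The function $u-u_0$ solves the Dirichlet problem with data $u^s$, and $\int_{|x|=R}\bar U\p_rU=0$. As the exterior Dirichlet-to-Neumann map is bounded,
\beq\label{near}
|B(u_0,u_0)|=\Big|\int_{|x|=R}\bar U\p_ru^s-B(u-u_0,u_0)\Big|\le C\|u^s\|_{1/2}.
\eeq
Moreover $\|u^s\|_{L^2(\Omega)}\le C(1+\|u^s\|_{1/2})$. Hence, on some circle with radius in $(2\rho,3\rho)$, all Fourier coefficients of $u^s$ are at most $C\rho^{-1}(1+\|u^s\|_{1/2})$. By \eqref{hankel}, for $n\ne0$ its $n$-th coefficient on $|x|=R$ is at most
\[
C\rho^{-1}(3\rho/R)^{|n|}(1+\|u^s\|_{1/2}).
\]
We use this for $|n|\ge6$. The coefficients with $|n|\le5$ are at most $CS_*^{1/2}$, where $S_*$ is the maximum in the statement of the theorem. Thus $\|u^s\|_{1/2}\le CS_*^{1/2}+C\rho^5(1+\|u^s\|_{1/2})$, and for small $\rho$,
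\beq\label{far}
\|u^s\|_{1/2}\le C(S_*^{1/2}+\rho^5).
\eeq

Neither $\int_\Omega E_\theta$ nor $m_\theta$ depends on $\omega$. Divide \eqref{energy} by $\omega^2$ and subtract the identities for the two frequencies. With \eqref{near} and \eqref{far}, we obtain
\[
\Big(\frac{\omega_2^2}{1+\delta}-\frac{\omega_1^2}{1-\delta}\Big)m_\theta\le C(S_*^{1/2}+\rho^5)
\]
for every $\theta$. By \eqref{Rchoice} and Lemma \ref{defect}, $S_*^{1/2}\ge c\rho^4$ for small $\rho$.
\end{proof}

\begin{cor}\label{lowfreq}
A layered coating which is S-vanishing of order $N$ at low frequencies exists if and only if $N\le1$. The single layer $\mu=3/5$, $\ep=4/3$ has $A_\infty[\mu,\ep,t]=O(t^4)$.
\end{cor}

\begin{proof}
For $N\ge2$, Lemma \ref{small} and \eqref{AW} would give $S=o(t^8)$, contrary to Theorem \ref{two}. For the single layer, $P(-1)=0$. The functions $t^{-2}D_0$ and $D_1$ are analytic in $t^2$ and vanish at $t=0$ by \eqref{Dlim}. So $D_0=O(t^4)$ and $D_1=O(t^2)$. The denominator in \eqref{Wn} tends to $-2i/\pi$ for $n=0$ and has exact order $1/t$ for $n=1$. Hence $W_0$ and $W_1$ are $O(t^4)$, and Lemma \ref{small} bounds the other coefficients.
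\end{proof}

\section{Enhancement of near cloaking}

Let $F_\rho$ be the blow-up map of \cite{AKLL2}. It is a radial bi-Lipschitz map of the plane which sends $\{|x|\le\rho\}$ onto the unit disk and is the identity for $|x|\ge2$. Given a coating $(\mu,\ep)$, the cloak is the medium in $|y|>1$ with
\[
\tilde\mu(y)^{-1}=\frac{DF_\rho(x)\,\mu(x/\rho)^{-1}DF_\rho(x)^T}{\det DF_\rho(x)},\qquad
\tilde\ep(y)=\frac{\ep(x/\rho)}{\det DF_\rho(x)},\qquad y=F_\rho(x).
\]
The Neumann condition on $|y|=1$ makes the exterior field independent of the target. Let $A_\rho[\mu,\ep,\omega]$ be the far-field pattern of the cloak at frequency $\omega$. A change of variables in the weak form of \eqref{helm} gives, as in \cite[Section 4]{AKLL2},
\beq\label{scale}
A_\rho[\mu,\ep,\omega]=A_\infty[\mu,\ep,\rho\omega].
\eeq
We write $\|A_\rho\|$ for the maximum of $|A_\rho|$ over $(\theta,\theta')$.

\begin{theorem}\label{main}
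\leavevmode
\begin{itemize}
\item[(i)] Let $\omega>0$, $N\ge1$ and $q=4^{-1/N}$. For small $\rho$ there are $N$-layer coatings $(\mu_\rho,\ep_\rho)$, with fixed radii and with parameters tending to positive limits as $\rho\to0$, such that, uniformly in $\theta$ and $\theta'$,
\[
A_\rho[\mu_\rho,\ep_\rho,\omega](\theta,\theta')=c_N(\rho\omega)^{2N+2}\big(\cos((N+1)(\theta-\theta'))+o(1)\big),
\]
where
\[
c_N=-\frac{8\pi}{N!\,(N+1)!}\prod_{n=1}^N\frac{q^{N+1}-q^n}{1-q^{N+1+n}}\ne0 .
\]
The scattering cross section is $O(\rho^{4N+4})$.

\item[(ii)] Let $\omega>0$. Let $\alpha(K)$ be the supremum of the numbers $\alpha$ such that $\inf\|A_\rho[\mu,\ep,\omega]\|=O(\rho^\alpha)$ as $\rho\to0$, where the infimum is over all layered coatings of contrast at most $K$. Then $\alpha(K)\le4e^{-\gamma}2^\kappa+2$ for every $K$, and
\[
\lim_{K\to\infty}\frac{\alpha(K)}{2^{K/2}}=4e^{-\gamma}.
\]

\item[(iii)] Let $K\ge5/3$, and let $\mathcal B\subset(0,\infty)$ be a bounded set with at least two points. There are $c,C>0$ such that, for all small $\rho$,
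\[
c\rho^4\le\inf_{(\mu,\ep)}\ \sup_{\omega\in\mathcal B}\|A_\rho[\mu,\ep,\omega]\|\le C\rho^4 .
\]
The infimum may be taken over all coatings of contrast at most $K$, or over the layered ones.
\end{itemize}
\end{theorem}

\begin{proof}
We use \eqref{scale} with $t=\rho\omega$. For (i), take the coatings of Theorem \ref{Nlayers}. By \eqref{AW} and Lemma \ref{small},
\[
A_\infty=2W_{N+1}\cos((N+1)(\theta-\theta'))+O(t^{2N+4}).
\]
The value of $c_N$ follows from \eqref{Wasym}, \eqref{PPhi} and \eqref{qpoly}.

For (ii), note that $\|A_\infty\|\ge|W_n|$ for all $n$. Theorem \ref{contrast}(a) with $N=\lfloor N_K\rfloor+1$ gives $\alpha(K)\le2N_K+2$. Theorem \ref{contrast}(b) and Lemma \ref{small} give $\alpha(K)\ge2\lambda N_K$ for each $\lambda<1$ and all large $K$. Finally $2N_K\sim4e^{-\gamma}2^{K/2}$.

In (iii), the lower bound follows from Theorem \ref{two} and $S\le2\pi\|A_\infty\|^2$. The upper bound follows from Corollary \ref{lowfreq}.
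\end{proof}

\section{Examples}

The limiting coatings in Theorem \ref{main}(i) are computed from \eqref{inverse}. For $N=1$ we have $\Phi_1=w-\frac14$, which gives $\mu=3/5$, $\ep=4/3$ and $c_1=16\pi/21$. These material parameters were found in \cite[Section 5]{AKLL2}. For $N=2$ we have $\Phi_2=(w-\frac12)(w-\frac14)$, so that $\eta_2=1/8$ and $\eta_1=-2/3$. Hence
\[
\mu=\tfrac9{35}\quad(1<r<\sqrt2),\qquad\mu=\tfrac97\quad(\sqrt2<r<2),\qquad\ep=\tfrac43,\qquad c_2=-\tfrac{16\pi}{465}.
\]

A two-layer structure for which the low-frequency conditions of order two nearly hold is computed in \cite{AKLL2}. By Corollary \ref{lowfreq}, no number of layers makes them hold exactly. Here is a direct check of this fact, independent of Section 5. With $\Lambda_n=(y/u)(\ln2)$, the conditions read
\[
\Lambda_0=-2t^2-t^4+o(t^4),\qquad\Lambda_1=1-t^2+o(t^2),\qquad\Lambda_2=2+o(1).
\]
Let $M(s)=\int_0^s\ep e^{2s'}ds'$, and let $(u,y)$ be the solution for $n=1$ and $t=0$, scaled so that $u(\ln2)=1$. The first condition gives $M(\ln2)=2$ and $\int aM^2=1$. The second gives $y(\ln2)=1$ and $\int M'u^2=1$, whence $\int aMuy=1/2$. By the Cauchy--Schwarz inequality, $\int au^2y^2\ge1/4$. Using $u^2$ as a trial function in the Dirichlet principle for $n=2$, we get
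\[
2=\Lambda_2|_{t=0}\le4\int(au^2y^2+bu^4)=4-8\int au^2y^2\le2 .
\]
So $u^2$ solves the static equation for $n=2$. This means that $ay^2=bu^2$, which is false near $s=0$.

\section{Conclusion}

For positive materials of bounded contrast, enhancement by coating depends sharply on the number of frequencies. At one frequency every order can be reached, and the contrast needed for order $N$ grows only like $2\log_2N$. At two frequencies a single layer already gives the best order, $\rho^4$. The optimality statement in Theorem \ref{main}(ii) concerns layered coatings only. We have not treated three dimensions, or coatings which are lossy, dispersive or of negative index.

\end{document}
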